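\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\mingr}{mingr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}

\title{Minimal growth of virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest constant $\mingr(d)$ such that balls of radius $n$ in groups of polynomial growth of degree $d$ always have at least $\mingr(d)\,n^d$ elements.
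We show that it decays far faster than any power of $1/d!$: it lies between $\exp(-d^{3/2+o(1)})$ and $\exp(-d^{5/4})$ for large $d$.
For nilpotent groups, we show that the corresponding constant is $\exp(-d^{1+o(1)})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a group with a finite generating set $S$.
The \textit{growth function} $b_{G,S}(n)$ counts the elements of $G$ that are products of at most $n$ elements of $S\cup S^{-1}$.
By Gromov's theorem \cite{Gro81}, it is bounded by a polynomial exactly when $G$ is virtually nilpotent.
In that case there is an integer $d$, the \textit{degree} of $G$, such that the \textit{leading coefficient}
\[
\theta(G,S):=\lim_{n\to\infty} b_{G,S}(n)/n^d
\]
exists and is positive \cite{Pan83}.
Our subject is how small the growth function can be when only $d$ is given.

In \cite{TT18}, Tessera and Tointon prove a conjecture of Benjamini, which implies that $b_{G,S}(n)/n^d$ is bounded below by a positive constant depending only on $d$.
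Such constants give universal estimates for random walks and percolation, and they give the optimal degree in the finitary Gromov theorem of Shalom and Tao \cite{ST10}.
In \cite{LMTT}, Lyons, Mann, Tessera and Tointon develop these applications and introduce the optimal constant
\[
\mingr(d):=\inf b_{G,S}(n)/n^d,
\]
where $(G,S)$ runs over the pairs of degree $d$ and $n$ over the positive integers.
They leave its value open for $d\ge 2$, and their estimates give
\[
(1-o(1))\,d\log d\ \le\ -\log\mingr(d)\ \le\ O(d^2\log d).
\]
For nilpotent groups, they prove $b_{G,S}(n)\ge 2^{-d^2}n^d$.

\begin{quest}\label{quest:order}
How fast does $\mingr(d)$ decay? How fast does it decay if only nilpotent groups are allowed?
\end{quest}

The smallest examples in \cite{LMTT} are affine Coxeter groups.
Their leading coefficients have the form $d^{-(1+o(1))d}$, as does the value $2^d/d!$ for $\Z^d$.
The first thing to decide in Question \ref{quest:order} is whether this is the right order of magnitude.

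\begin{quest}\label{quest:poly}
Is there an absolute constant $C$ such that $b_{G,S}(n)\ge (n/d^{C})^d$ for all pairs $(G,S)$ of degree $d$ and all $n$?
\end{quest}

We answer Question \ref{quest:poly} in the negative, and we improve both estimates of \cite{LMTT} by a power of $d$.

\begin{thm}[$=$ Theorem \ref{thm:small} and Corollary \ref{cor:lower}]\label{thm:intro1}
As $d\to\infty$, we have
\[
\Bigl(\frac{1}{8\sqrt2}-o(1)\Bigr)d^{5/4}\sqrt{\log d}\ \le\ -\log\mingr(d)\ \le\ (1+o(1))\,d^{3/2}\sqrt{\log d}.
\]
\end{thm}

\noindent
The groups giving the first inequality are explicit cyclic extensions of nilpotent groups of class $3$.
They are built from integer-valued quasi-polynomials that have a tiny leading coefficient but satisfy a short linear recurrence.
Nothing of this kind happens in nilpotent groups.

\begin{thm}[$=$ Theorem \ref{thm:nil}]\label{thm:intro2}
There is an absolute constant $C$ such that every nilpotent group $G$ of degree $d\ge1$ satisfies the following, for every $S$.
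\begin{enumerate}
\item $b_{G,S}(n)\ge \exp\bigl(-Cd(\log 2d)^{5/2}\bigr)\,n^d$ for all $n>0$.
\item $\theta(G,S)\ge (24d)^{-d}$.
\end{enumerate}
\end{thm}

\noindent
The group $\Z^d$ shows that (1) is optimal up to the power of the logarithm, and that (2) is optimal up to the number $24$.

The difference between the two theorems is governed by one invariant.
This is the largest order $m(G)$ of an element of the \textit{point group} of $G$ (see Definition \ref{defi:point}).

\begin{thm}[$=$ Theorem \ref{thm:vn} and Proposition \ref{prop:sharp}]\label{thm:intro3}
There is an absolute constant $C$ such that every pair $(G,S)$ of degree $d\ge1$ satisfies
\[
b_{G,S}(n)\ge \exp\bigl(-Cd(\log 2d)^{5}\bigr)\Bigl(\frac{n}{m(G)}\Bigr)^d
\]
for all $n>0$.
The assertion becomes false if $m(G)$ is replaced by $m(G)^{1-\epsilon}$ for any fixed $\epsilon\in(0,1)$.
\end{thm}

The following table compares the orders of magnitude of the bounds.

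\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||cc}\hline
$-\log(\text{optimal constant})$ & \cite{LMTT} & This paper\\ \hline\hline
All groups, lower bound & $d\log d$ & $d^{5/4}\sqrt{\log d}$\\
All groups, upper bound & $d^2\log d$ & $d^{3/2}\sqrt{\log d}$\\ \hline
Nilpotent groups, lower bound & $d\log d$ & $d\log d$\\
Nilpotent groups, upper bound & $d^2$ & $d(\log d)^{5/2}$\\ \hline
\end{tabular}
\end{center}

\noindent
Thus Question \ref{quest:poly} is settled, and the exponent of $d$ in Question \ref{quest:order} is $1$ for nilpotent groups.
For general groups we do not determine the exponent; we only place it between $5/4$ and $3/2$.

The construction also limits finitary versions of Gromov's theorem.
A bound $b_{G,S}(n)\le n^D$ at one radius $n\ge\exp(D^{1/4})$ does not force the degree to be $O(D)$, even when $G$ is known to be virtually nilpotent (Proposition \ref{prop:scale}).

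In recent related work \cite{BTY26}, Bartholdi, Tointon and Yadin use diameter bounds for finite groups to show that, in a group of sufficiently small growth, the virtually nilpotent quotients have bounded degree.
To pass from Theorem \ref{thm:intro2} to the lower bound in Theorem \ref{thm:intro3}, we use one of their lemmas and the diameter bounds of \cite{EMST26} and \cite{HS14}.
This is the only step that depends on the classification of finite simple groups.

Here is an outline of the rest of the paper.
Section \ref{section:pre} fixes notation and recalls the graded Lie algebra and the point group.
In Section \ref{section:lower}, we find short words in every term of the lower central series (Proposition \ref{prop:words}) and deduce the lower bounds for growth.
In Section \ref{section:upper}, we construct groups from quasi-polynomials and estimate their growth (Proposition \ref{prop:G}); that section is independent of Section \ref{section:lower}.
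Section \ref{section:eg} contains two concrete examples.
Appendices \ref{section:arith} and \ref{section:diam} contain the auxiliary results on integers and on finite linear groups.

\section{Notation and Preliminaries}\label{section:pre}

\subsection{Notation}
We write $\#X$ for the cardinality of a set $X$.
The letter $p$ always denotes a prime, and $C$ denotes a positive absolute constant whose value may change.
We allow real radii: $b_{G,S}(n):=b_{G,S}(\lfloor n\rfloor)$.

Group commutators are $[x,y]:=xyx^{-1}y^{-1}$.
The lower central series is given by $\gamma_1(G):=G$ and $\gamma_{k+1}(G):=[G,\gamma_k(G)]$.

For $\alpha,\beta\in\Z_{\ge0}^h$, we put $|\alpha|:=\sum_i\alpha_i$, and $\beta\le\alpha$ means $\beta_i\le\alpha_i$ for all $i$.
We denote by $\prec$ the total order that first compares $|\alpha|$ and then breaks ties lexicographically.
It is a well-order compatible with addition.

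\subsection{Nilpotent groups}
Let $G$ be a nilpotent group generated by $S$, and let $\F$ be the free group on $S$.
We call the elements of $\F$ \textit{words}.

\begin{defi}\hfill
\begin{enumerate}
\item We set $\g_k:=(\gamma_k(G)/\gamma_{k+1}(G))\otimes\Q$ and $\g:=\bigoplus_k\g_k$.
The commutator makes $\g$ a graded Lie algebra generated by $\g_1$.
Its dimension $h$ is the \textit{Hirsch length} of $G$.
\item For a word $w\in\gamma_k(\F)$, its image in $\g_k$ is called its \textit{class} and denoted by $[w]_k$.
\end{enumerate}
\end{defi}

By the formula of Bass and Guivarc'h \cite{Bas72,Gui73}, the degree of $G$ is
\begin{equation}\label{eq:BG}
d=\sum_{k\ge1}k\dim\g_k=\sum_{k\ge1}\bigl(\text{the Hirsch length of }\gamma_k(G)\bigr).
\end{equation}
In particular $h\le d$, and $k\le d$ whenever $\g_k\ne0$.

Suppose now that $G$ is torsion-free.
Let $G_k$ be the subgroup of elements having a positive power in $\gamma_k(G)$.
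Then $\g_\Z:=\bigoplus_kG_k/G_{k+1}$ is a lattice in $\g_\R:=\g\otimes\R$, and it contains the classes of all words.
We normalize the Lebesgue measure on $\g_\R$ so that $\g_\Z$ has covolume $1$.

\begin{thm}[\cite{Pan83}, see also \cite{Bre14}]\label{thm:Pansu}
Let $G$ be torsion-free and nilpotent.
Give the simply connected Lie group $\exp(\g_\R)$ the left-invariant Carnot--Carath\'eodory metric defined by the norm on $\g_1\otimes\R$ whose unit ball is the convex hull of $\{\pm[s]_1\mid s\in S\}$.
Then the ball of radius $R$ about the identity has measure $\theta(G,S)R^d$ in exponential coordinates.
\end{thm}

\subsection{Point groups}

\begin{defi}\label{defi:point}
Let $G$ be a finitely generated virtually nilpotent group.
Let $T$ be its largest finite normal subgroup, and let $\Lambda$ be the largest nilpotent normal subgroup of $G/T$.
The finite group $F_G:=(G/T)/\Lambda$ is called the \textit{point group} of $G$.
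We denote by $m(G)$ the largest order of an element of $F_G$.
\end{defi}

The next lemma is standard.

\begin{lem}\label{lem:point}
Suppose that $G$ has degree $d\ge1$.
Then $\Lambda$ is torsion-free, and $F_G$ embeds in $\GL_d(\Q)$.
\end{lem}
\begin{proof}
We may assume $T=1$.
The torsion subgroup of $\Lambda$ is finite and normal in $G$, hence trivial.
The group $G$ acts by conjugation on the graded Lie algebra of $\Lambda$, whose dimension is at most $d$.
Let $K\supset\Lambda$ be the kernel.
It centralizes the torsion-free factors $\Lambda_k/\Lambda_{k+1}$, so $\Lambda$ lies in the $c$-th term of the upper central series of $K$ for some $c$.
That term therefore has finite index, and Baer's theorem shows that $\gamma_{c+1}(K)$ is finite.
Being normal in $G$, it is trivial.
Hence $K$ is nilpotent, and $K=\Lambda$.
\end{proof}

\section{Lower bounds for the growth function}\label{section:lower}

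An iterated commutator of $k$ generators has length about $2^k$, and $k$ can be of order $\sqrt d$.
Such words are too long for Theorem \ref{thm:intro2}.
In Subsection \ref{subsection:words}, we replace them by words of length $\exp((\log 2d)^{O(1)})$.
We then treat nilpotent groups in Subsection \ref{subsection:nil} and general groups in Subsection \ref{subsection:vn}.

\subsection{Short words in the lower central series}\label{subsection:words}
Let $G$ be a nilpotent group of degree $d\ge1$.
Given a homogeneous basis $y_1,\dots,y_h$ of $\g$ and $\alpha\in\Z_{\ge0}^h$, we put
\[
D^\alpha:=\ad(y_1)^{\alpha_1}\cdots\ad(y_h)^{\alpha_h},\qquad \wt(\alpha):=\sum_i\alpha_i\deg y_i.
\]
Reordering factors gives the following rule.
\begin{itemize}
\item[$(*)$] A product of the operators $\ad(y_i)$, in which $\ad(y_i)$ occurs $\alpha_i$ times, equals $D^\alpha$ plus a linear combination of the $D^{\alpha'}$ with $|\alpha'|<|\alpha|$.
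\end{itemize}

\begin{lem}\label{lem:cone}
Let $\varphi:\g\to\Q$ be linear and let $z\in\g$.
Suppose that $\alpha$ is $\prec$-minimal subject to $\varphi(D^\alpha z)\ne0$.
Then the following hold.
\begin{enumerate}
\item $\varphi(D^{\beta}D^{\alpha-\beta}z)\neq0$ for every $\beta\le\alpha$.
\item $\prod_i(\alpha_i+1)\le h$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\beta,\beta'\le\alpha$ satisfy $\beta\preceq\beta'$.
Then $|\alpha-\beta'+\beta|\le|\alpha|$, so $(*)$ and the minimality of $\alpha$ give
\[
\varphi(D^{\beta}D^{\alpha-\beta'}z)=\varphi(D^{\alpha-\beta'+\beta}z).
\]
This is nonzero if $\beta=\beta'$, which proves (1).
It is zero if $\beta\prec\beta'$, because then $\alpha-\beta'+\beta\prec\alpha$.
Thus the matrix $\bigl(\varphi(D^{\beta}D^{\alpha-\beta'}z)\bigr)_{\beta,\beta'\le\alpha}$ is triangular with nonzero diagonal.
Hence the vectors $D^{\alpha-\beta'}z\in\g$ are linearly independent, which proves (2).
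\end{proof}

\begin{prop}\label{prop:words}
For every $k$, the space $\g_k$ is spanned by the classes of words in $\gamma_k(\F)$ of length at most $\exp\bigl(C(\log2d)^{5/2}\bigr)$.
\end{prop}
\begin{proof}
Let $\lambda_k$ be the least $L\in\Z_{>0}$ such that the classes of words in $\gamma_k(\F)$ of length at most $L$ span $\g_k$.
We have $\lambda_1=1$ and $\lambda_2\le4$.
Let $c_0\in(0,1]$ be the constant of Lemma \ref{lem:PTE}, and put $\delta:=c_0/(4\sqrt{\log2d})<1/2$.
We shall prove
\begin{equation}\label{eq:rec}
\lambda_k\le3h^4L,\qquad\text{where } L:=\max_{i\le(1-\delta)k}\lambda_i,
\end{equation}
for $3\le k\le d$.
Since $\log(1-\delta)\le-\delta$, induction then gives $\lambda_k\le4(3h^4)^{(\log k)/\delta}$, and the proposition follows from $h,k\le d$.

Let $\varphi$ be a nonzero linear form on $\g_k$, extended by zero on the other $\g_i$.
For \eqref{eq:rec}, it suffices to find $w\in\gamma_k(\F)$ of length at most $3h^4L$ with $\varphi([w]_k)\ne0$.
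We choose the basis $y_1,\dots,y_h$ so that each $y_i$ of degree at most $(1-\delta)k$ is the class of a word $g_i\in\gamma_{\deg y_i}(\F)$ of length at most $L$.

Put $l:=\lfloor k/2\rfloor+1$, so that $k/4\le k-l<k/2$.
Since $\g_1$ generates $\g$, the rule $(*)$ shows that $\varphi(D^\alpha z)\ne0$ for some $z\in\g_l$ and some $\alpha$.
We fix $z$ and take $\alpha$ to be $\prec$-minimal.
Then $\wt(\alpha)=k-l$.
In particular, $g_i$ is defined for every $i$ in $I:=\{i\mid\alpha_i>0\}$.

For $i\in I$, Lemma \ref{lem:PTE} gives a polynomial
\[
P_i=(x-1)^{\beta_i}Q_i,\qquad Q_i\in\Z[x],\quad Q_i(1)\neq0,\quad \frac{c_0\alpha_i}{\sqrt{\log 2d}}\le\beta_i\le\alpha_i,
\]
of degree at most $\alpha_i^2$ and with coefficients in $\{-1,0,1\}$.
We put $\beta_i:=0$ for $i\notin I$, and $l':=k-\wt(\beta)$.
Then
\[
l\le l'\le(1-\delta)k.
\]
By Lemma \ref{lem:cone}(1), the form $\varphi\circ D^\beta$ is nonzero on $\g_{l'}$.
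Hence there is a word $w'\in\gamma_{l'}(\F)$ of length at most $L$ with $\varphi(D^\beta[w']_{l'})\ne0$.

Since $2l'>k$, the group $A:=\gamma_{l'}(\F)/\gamma_{k+1}(\F)$ is abelian.
Conjugation makes it a left $\Z[\F]$-module.
Consider
\[
\Theta:=\prod_{i\in I}P_i(g_i)\in\Z[\F],
\]
with the factors in increasing order of $i$.
By Lemma \ref{lem:cone}(2), $\Theta$ is a sum of at most $\prod_i(\alpha_i^2+1)\le h^2$ terms $\pm g$, and each $g$ has length at most $L\sum_i\alpha_i^2\le h^2L$.
Let $w$ be the product of the corresponding words $(gw'g^{-1})^{\pm1}$.
Its length is at most $h^2(2h^2+1)L\le3h^4L$, and $w=\Theta w'$ in $A$.

Suppose that an element of $A$ is represented by a word in $\gamma_q(\F)$ of class $a$.
Its image under $g_i-1$ is represented by a word in $\gamma_{q+\deg y_i}(\F)$ of class $\ad(y_i)a$.
Its image under $Q_i(g_i)$ is represented by a word in $\gamma_q(\F)$ of class $Q_i(1)a$.
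Therefore $w\in\gamma_k(\F)$, and
\[
[w]_k=\Bigl(\prod_{i\in I}Q_i(1)\Bigr)D^\beta[w']_{l'}.
\]
Thus $\varphi([w]_k)\neq0$, as required.
\end{proof}

\begin{rmk}
Lemma \ref{lem:cone} adapts an argument from polynomial identity testing, where the number of divisors of an extremal monomial is bounded by the dimension of the space of partial derivatives (see \cite{FGS18}).
The repeated use of Prouhet--Tarry--Escott identities to obtain words of quasi-polynomial length goes back to Dud\'ik and Schulman \cite{DS03}, who construct distinct words with the same subsequence counts.
Here we need more than one nontrivial word: the classes must span $\g_k$.
\end{rmk}

\subsection{The nilpotent case}\label{subsection:nil}

\begin{thm}\label{thm:nil}
Let $G$ be a nilpotent group of degree $d\ge1$ generated by $S$.
Then the following hold.
\begin{enumerate}
\item $b_{G,S}(n)\ge \exp\bigl(-Cd(\log 2d)^{5/2}\bigr)\,n^d$ for all real $n>0$.
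\item $\theta(G,S)\ge(24d)^{-d}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $k_1\le\dots\le k_h$ be the degrees of a homogeneous basis of $\g$, so that $\sum_ik_i=d$.

For (1), we count layer by layer, as in \cite{LMTT}.
Let $\lambda$ be the length bound in Proposition \ref{prop:words}.
Take words $w_i\in\gamma_{k_i}(\F)$ of length at most $\lambda$ whose classes form a basis of $\g$.
For $t\in\Z_{>0}$, consider the endomorphism of $\F$ sending each $s\in S$ to $s^t$.
It multiplies lengths by at most $t$.
By multilinearity of commutators, it acts on $\gamma_k(\F)/\gamma_{k+1}(\F)$ as multiplication by $t^k$.

Put $N:=n/(h\lambda)$, and let $W_k(N)$ be the set of sums of $k$-th powers in Lemma \ref{lem:powers}.
For each $a\in W_{k_i}(N)$, we multiply suitable images of $w_i$ under these endomorphisms to obtain a word $w_i(a)\in\gamma_{k_i}(\F)$ of length at most $\lambda N$ and class $a[w_i]_{k_i}$.
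We fix one such word for each $i$ and $a$.
Then all the words
\[
w_1(a_1)\cdots w_h(a_h),\qquad a_i\in W_{k_i}(N),
\]
have length at most $n$.

These words represent distinct elements of $G$.
Indeed, given two different tuples, let $k$ be the least $k_i$ for which their $i$-th entries differ.
We cancel the common initial factors, those with $k_i<k$.
The remaining words lie in $\gamma_k(\F)$, and their classes $\sum_{k_i=k}a_i[w_i]_k$ are different.
By Lemma \ref{lem:powers}, we obtain
\[
b_{G,S}(n)\ge\prod_{i=1}^h\Bigl(\frac{N}{4k_i^2}\Bigr)^{k_i}\ge\Bigl(\frac{n}{4d^3\lambda}\Bigr)^d,
\]
which proves (1).

For (2), we may divide by the torsion subgroup and apply Theorem \ref{thm:Pansu}.
All coordinates below refer to a homogeneous basis of $\g_\Z$.
Choose a basis of $\g$ of the form
\[
B_i=\ad(X_{i,1})\cdots\ad(X_{i,k_i-1})X_{i,0},\qquad X_{i,q}\in\{[s]_1\mid s\in S\}.
\]
Then $\det(B_1,\dots,B_h)$ is a nonzero integer.
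With $d-h$ real variables $t_{i,q}$, we put
\[
Y_i:=e^{t_{i,1}\ad X_{i,1}}\cdots e^{t_{i,k_i-1}\ad X_{i,k_i-1}}X_{i,0}.
\]
The component of $Y_i$ in degree $k$ is homogeneous of degree $k-1$ in these variables.
Hence $\det(Y_1,\dots,Y_h)$ is homogeneous of degree $d-h$.
Its coefficient at $\prod t_{i,q}$ is $\det(B_1,\dots,B_h)$.
No other monomial of this degree has all exponents odd, so this coefficient is the average of $\det(Y_1,\dots,Y_h)\prod t_{i,q}$ over $t_{i,q}\in\{\pm1\}$.
We can therefore fix signs $t_{i,q}$ with $|\det(Y_1,\dots,Y_h)|\ge1$.

Define
\[
\Psi:[-1,1]^h\to\g_\R;\quad \tau\mapsto\log\bigl(\exp(\tau_1Y_1)\cdots\exp(\tau_hY_h)\bigr).
\]
The factor $\exp(\tau_iY_i)$ is the conjugate of $\exp(\tau_iX_{i,0})$ by $\prod_q\exp(t_{i,q}X_{i,q})$.
It is thus at distance at most $2k_i-1$ from the identity, and the image of $\Psi$ lies in the ball of radius $2d$.
By the Baker--Campbell--Hausdorff formula, the $i$-th coordinate of $\Psi$ is a polynomial of degree at most $k_i$.
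So the Jacobian determinant $J$ of $\Psi$ has degree at most $d-h$, and $|J(0)|\ge1$.

Let $L_\alpha$ be the products of Legendre polynomials, normalized to be orthonormal for the uniform probability measure on $[-1,1]^h$.
On this cube, $L_\alpha^2\le\prod_i(2\alpha_i+1)\le3^{|\alpha|}$.
The number $J(0)$ is the average over $\tau$ of
\[
J(\tau)\sum_{|\alpha|\le d-h}L_\alpha(0)L_\alpha(\tau),
\]
and the sum has absolute value at most $\binom dh3^{d}\le6^d$.
Hence $\int_{[-1,1]^h}|J|\ge6^{-d}$.
By B\'ezout's inequality, each fiber of $\Psi$ has at most $\prod_ik_i\le2^d$ points with $J\ne0$.
The area formula now shows that the image of $\Psi$ has measure at least $12^{-d}$.
Therefore $\theta(G,S)(2d)^d\ge12^{-d}$, which proves (2).
\end{proof}

\subsection{The virtually nilpotent case}\label{subsection:vn}

\begin{thm}\label{thm:vn}
Let $G$ be a virtually nilpotent group of degree $d\ge1$ generated by $S$.
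Then, for all real $n>0$, we have
\[
b_{G,S}(n)\ge \exp\bigl(-Cd(\log 2d)^{5}\bigr)\Bigl(\frac{n}{m(G)}\Bigr)^d.
\]
\end{thm}
\begin{proof}
We use the notation of Definition \ref{defi:point}, and we may assume $T=1$.
Let $\Delta$ be the diameter of $F_G$ with respect to the image of $S$.
By Lemmas \ref{lem:point} and \ref{lem:diam},
\[
2\Delta+1\le m(G)\exp\bigl(C(\log2d)^5\bigr).
\]
By Schreier's lemma, $\Lambda$ has a finite generating set $S'$ whose elements have $S$-length at most $2\Delta+1$.
Thus $b_{G,S}(n)\ge b_{\Lambda,S'}\bigl(n/(2\Delta+1)\bigr)$.
Since $\Lambda$ is nilpotent of degree $d$, Theorem \ref{thm:nil}(1) finishes the proof.
\end{proof}

\begin{cor}\label{cor:lower}
As $d\to\infty$, we have $-\log\mingr(d)\le(1+o(1))\,d^{3/2}\sqrt{\log d}$.
\end{cor}
\begin{proof}
Levitt and Nicolas \cite{LN98} show that the largest finite order of an element of $\GL_d(\Z)$ is $\exp\bigl((1+o(1))\sqrt{d\log d}\bigr)$.
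Every finite subgroup of $\GL_d(\Q)$ is conjugate into $\GL_d(\Z)$, so this bounds $m(G)$ by Lemma \ref{lem:point}.
Now apply Theorem \ref{thm:vn}.
\end{proof}

\section{Groups with a small leading coefficient}\label{section:upper}

Let $m$ be a product of many distinct primes.
The fraction $1/m$ is a sum of fractions with prime denominators.
This yields an integer sequence of slope $1/m$ that satisfies a linear recurrence of order only about $\sum_{p\mid m}p$.
In Subsection \ref{subsection:QtoG}, we use one such sequence to control $r^2$ central coordinates of a group, while the recurrence has to be stored only $2r$ times.
In Subsection \ref{subsection:choice}, we choose the parameters.

\subsection{Quasi-polynomials $\to$ groups}\label{subsection:QtoG}
We fix a squarefree integer $m>1$ and integers $j,r\ge1$, and we put
\[
\sigma:=\sum_{p\mid m}(p-1),\qquad \rho:=\frac{(j+1)(j+2)}2+\frac{j(j+1)}2\,\sigma .
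\]

\begin{defi}
A function $v:\Z\to\Z$ is called \textit{admissible with leading coefficient} $\kappa\neq0$ if
\[
v(t)=\kappa t^j+\sum_{p\mid m}\sum_{i=0}^{j-1}c_{p,i}(t)\,t^i
\]
for some functions $c_{p,i}:\Z\to\Q$ of period $p$.
\end{defi}

\begin{ex}\label{ex:v}
The integers $m/p$ for $p\mid m$ have greatest common divisor $1$.
Hence there are integers $a_p$ and $a_p'$ with $\sum_{p\mid m}a_p/p=1/m$ and $\sum_{p\mid m}a'_p/p^j=1/m^j$.
\begin{enumerate}
\item The function $v_1(t):=\sum_{p\mid m}\lfloor a_pt^j/p\rfloor$ is admissible with $\kappa=1/m$.
Indeed, $t^j/m-v_1(t)$ is the sum of the fractional parts of the $a_pt^j/p$, and these have period $p$.
In particular, $|v_1(t)|\le|t|^j/m+\sigma$.
\item The function $v_2(t):=\sum_{p\mid m}a'_p\lfloor t/p\rfloor^j$ is admissible with $\kappa=1/m^j$.
This follows by expanding the $j$-th power, since $\lfloor t/p\rfloor-t/p$ has period $p$.
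\end{enumerate}
\end{ex}

Let $v$ be admissible.
With $\Phi_p:=(x^p-1)/(x-1)$, we put
\[
f:=(x-1)^{j+1}\prod_{p\mid m}\Phi_p^{\,j},\qquad R:=\Z[x,x^{-1}]/(f),\qquad y:=x^m-1\in R.
\]
Since $f$ is monic and $f(0)=\pm1$, the ring $R$ is a free abelian group of finite rank.

\begin{lem}\label{lem:R}\hfill
\begin{enumerate}
\item There is an additive map $\ell:R\to\Z$ with $\ell(x^t)=v(t)$ for all $t\in\Z$.
\item We have $y^{j+1}=0$ and $\ell(y^j)\ne0$.
\item We have $\sum_{i=0}^{j}\operatorname{rank}(y^iR)=\rho$.
\item For $n\in\Z_{>0}$, at most $(3n)^\rho$ elements of $R$ are sums of at most $n$ terms $\pm x^t$ with $|t|\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be the shift operator on functions on $\Z$.
The function $t^j$ is killed by $(E-1)^{j+1}$, and $c_{p,i}(t)t^i$ is killed by $(E^p-1)^j$ for $i<j$.
Both $(x-1)^{j+1}$ and $(x^p-1)^j$ divide $f$.
Hence $f(E)v=0$, which proves (1).

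Since $f$ divides $(x^m-1)^{j+1}$, we have $y^{j+1}=0$.
Moreover,
\[
\ell(y^j)=\bigl((E^m-1)^jv\bigr)(0)=j!\,m^j\kappa\ne0.
\]
This proves (2).

The algebra $R\otimes\Q$ is the product of $\Q[x]/(x-1)^{j+1}$ and the algebras $\Q[x]/(\Phi_p^{\,j})$.
Each of $x-1$ and $\Phi_p$ divides $x^m-1$ exactly once.
Hence $\operatorname{rank}(y^iR)=(j+1-i)+(j-i)\sigma$ for $0\le i\le j$, and summing gives (3).

For (4), we attach to a Laurent polynomial $P=\sum_te_tx^t$ the integers
\[
\sum_te_tt^k\quad(0\le k\le j),\qquad
\sum_{t\equiv a\bmod p}e_tt^k\quad(p\mid m,\ 1\le a<p,\ 0\le k<j).
\]
Suppose that they all vanish.
Then the sums of the second kind also vanish for $a=0$.
Hence $(x\,d/dx)^kP$ vanishes at $1$ for $k\le j$, and at every $p$-th root of unity for $k<j$.
Thus $f$ divides $P$.
By linearity, these integers determine the image of $P$ in $R$.

For the sums in (4), an integer with index $k$ has absolute value at most $n^{k+1}$.
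It therefore takes at most $(3n)^{k+1}$ values.
The exponents $k+1$ add up to $\rho$, which proves (4).
\end{proof}

\begin{defi}
For $u,w\in R^r$, let $\langle u,w\rangle$ be the $r\times r$ matrix with entries $\ell(u_aw_b)$.
Let $M$ be the additive group of $r\times r$ matrices with entries in the nonzero subgroup $\ell(R)\subset\Z$.
We define $G_v:=\Z\times R^r\times R^r\times M$ with the multiplication
\[
(t,u,w,Z)(t',u',w',Z'):=\bigl(t+t',\ x^{t'}u+u',\ w+x^tw',\ Z+Z'+\langle u,w'\rangle\bigr).
\]
With $\mathbf e_1,\dots,\mathbf e_r$ the standard basis of $R^r$, we put
\[
S_v:=\{(1,0,0,0)\}\cup\{(0,\mathbf e_a,0,0),\ (0,0,\mathbf e_a,0)\mid1\le a\le r\}.
\]
\end{defi}

\begin{rmk}
This is a group law.
Indeed, $G_v$ is obtained from the group of block matrices
\[
\begin{pmatrix}I_r&u&*\\0&x^t&w\\0&0&I_r\end{pmatrix}
\]
over $R$ by applying $\ell$ to the entries of the upper right block, which is central.
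For $r=1$, and with $\Z[x,x^{-1}]$ in place of $R$, such matrices form the centre-by-metabelian group of P.~Hall \cite{Hal54}.
\end{rmk}

\begin{prop}\label{prop:G}
Let $v$ be admissible with leading coefficient $\kappa$.
Then the following hold.
\begin{enumerate}
\item $G_v$ is generated by $S_v$.
\item The normal subgroup $N:=\{(t,u,w,Z)\mid t\in m\Z\}$ is nilpotent of class $j+2$, and $G_v/N\simeq\Z/m\Z$.
In particular, $m(G_v)\le m$.
\item The degree of $G_v$ is $d=1+2r\rho+(j+2)r^2$.
\item For $n\in\Z_{>0}$, put $V(n):=\max\bigl(\{1\}\cup\{|v(t)|\mid |t|\le n\}\bigr)$. Then
\[
b_{G_v,S_v}(n)\le3^d\,n^{d-jr^2}\,V(n)^{r^2}.
\]
In particular, $\theta(G_v,S_v)\le3^d|\kappa|^{r^2}$.
\end{enumerate}
\end{prop}
\begin{proof}
The subgroup $M$ is central.
Conjugation by $(t,0,0,0)$ sends $(0,u,w,Z)$ to $(0,x^{-t}u,x^tw,Z)$, and
\begin{equation}\label{eq:comm}
[(0,u,0,0),(0,0,w,0)]=(0,0,0,\langle u,w\rangle).
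\end{equation}
Hence the subgroup generated by $S_v$ contains all $(0,u,0,0)$, all $(0,0,w,0)$, and $M$.
This proves (1).

We have $N/M=m\Z\ltimes R^{2r}$.
Since $x^{-m}-1$ is a unit multiple of $y$, it follows that $\gamma_k(N/M)=y^{k-1}R^{2r}$ for $k\ge2$.
By Lemma \ref{lem:R}(2), we obtain $\gamma_{j+2}(N)\subset M$, and so $\gamma_{j+3}(N)=1$.

On the other hand, taking $j$ successive commutators with $(-m,0,0,0)$ shows that $(0,y^j\mathbf e_a,0,0)\in\gamma_{j+1}(N)$.
By \eqref{eq:comm}, $\gamma_{j+2}(N)$ contains $\ell(y^j)$ times every matrix unit.
It therefore has finite index in $M\simeq\Z^{r^2}$.
The point group of $G_v$ is a quotient of $G_v/N$, so (2) follows.

The same computation shows that the Hirsch length of $\gamma_k(N)$ is
\[
2r\cdot\operatorname{rank}(y^{k-1}R)+r^2\qquad(2\le k\le j+2).
\]
For $k=1$, it is this expression plus $1$.
Now (3) follows from \eqref{eq:BG} and Lemma \ref{lem:R}(3).

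For (4), consider right multiplication of $(t,u,w,Z)$ by an element of $S_v\cup S_v^{-1}$.
It has one of the following three effects:
\begin{itemize}
\item it adds $\pm1$ to $t$ and multiplies $u$ by $x^{\pm1}$;
\item it adds $\pm1$ to one coordinate $u_a$;
\item for one index $b$, it adds $\pm x^t$ to $w_b$, and adds $\pm\ell(u_a)$ to $Z_{ab}$ for every $a$.
\end{itemize}
Start from the identity and make at most $n$ steps.
At every stage $|t|\le n$, and each $u_a$ and each $w_b$ is a sum of at most $n$ terms $\pm x^i$ with $|i|\le n$.
Hence $|\ell(u_a)|\le nV(n)$ at every stage, and so $|Z_{ab}|\le n^2V(n)$.
By Lemma \ref{lem:R}(4),
\[
b_{G_v,S_v}(n)\le3n\cdot(3n)^{2r\rho}\cdot\bigl(3n^2V(n)\bigr)^{r^2}\le3^dn^{d-jr^2}V(n)^{r^2}.
\]
The last assertion follows from $V(n)\sim|\kappa|n^j$.
\end{proof}

\subsection{The choice of the parameters}\label{subsection:choice}
In this subsection, $m$ is the product of all primes up to some $z$.
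The prime number theorem gives $\log m\sim z$ and $\sigma\sim z^2/(2\log z)$ as $z\to\infty$.
Therefore
\begin{equation}\label{eq:PNT}
\log m\sim\sqrt{\sigma\log\sigma}.
\end{equation}

\begin{thm}\label{thm:small}
For every sufficiently large $d$, there is a pair $(G,S)$ of degree $d$ such that $G$ has a nilpotent normal subgroup of class $3$ with finite cyclic quotient, and
\[
\mingr(d)\le\theta(G,S)\le\exp\Bigl(-\Bigl(\frac1{8\sqrt2}-o(1)\Bigr)d^{5/4}\sqrt{\log d}\Bigr).
\]
In particular, the answer to Question \ref{quest:poly} is negative.
\end{thm}
\begin{proof}
We take $j=1$, so that $\rho=\sigma+3$.
Let $z$ be the largest prime for which $\sigma+3\le\sqrt d/4$, and put $r:=\lfloor\sqrt d/2\rfloor-1$.
Let $v:=v_1$ be as in Example \ref{ex:v}(1).
By Proposition \ref{prop:G}(3), the degree of $G_v$ is
\[
d'=1+2r(\sigma+3)+3r^2\le1+\frac{(\sqrt d-2)\sqrt d}4+\frac{3d}4\le d.
\]
Put $G:=G_v\times\Z^{d-d'}$, and let $S$ be the union of $S_v$ and the standard basis of $\Z^{d-d'}$.
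Then $G$ has degree $d$, and $b_{G,S}(n)\le b_{G_v,S_v}(n)(3n)^{d-d'}$ for $n\ge1$.
By Proposition \ref{prop:G}(4),
\[
\theta(G,S)\le3^dm^{-r^2}.
\]
Finally, $r^2\sim d/4$ and $\sigma\sim\sqrt d/4$.
So \eqref{eq:PNT} gives $r^2\log m\sim d^{5/4}\sqrt{\log d}/(8\sqrt2)$.
\end{proof}

Larger values of $j$ show that the power of $m(G)$ in Theorem \ref{thm:vn} is optimal.

\begin{prop}\label{prop:sharp}
For every $\epsilon\in(0,1)$ and $A>0$, there is a pair $(G,S)$ of some degree $d$ with
\[
\theta(G,S)<\exp\bigl(-Ad(\log2d)^5\bigr)\,m(G)^{-(1-\epsilon)d}.
\]
\end{prop}
\begin{proof}
Fix $j$ with $2/(j+2)<\epsilon$.
Take $r:=\sigma^2$ and $v:=v_2$, and let $z\to\infty$.
Then $d\sim(j+2)\sigma^4$, and Proposition \ref{prop:G}(4) gives
\[
\theta(G_v,S_v)^{1/d}\le3m^{-jr^2/d}=m^{-j/(j+2)+o(1)}.
\]
By \eqref{eq:PNT}, $\exp(A(\log2d)^5)=m^{o(1)}$.
Since $m(G_v)\le m$ and $j/(j+2)>1-\epsilon$, the inequality holds for large $z$.
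\end{proof}

The construction also produces groups that hide almost all of their degree up to a very large radius.

\begin{prop}\label{prop:scale}
For every $\epsilon>0$, there are pairs $(G,S)$ of arbitrarily large degree $d$ such that $b_{G,S}(n)\le n^{\epsilon d}$ for some integer $n\ge\exp(d^{1/4})$.
\end{prop}
\begin{proof}
Fix an integer $j\ge6/\epsilon$.
Take $r:=\rho$, $v:=v_1$ and $n:=\lfloor m^{1/j}\rfloor$.
Then $d=1+(j+4)r^2$, so $d-jr^2\le5r^2\le5d/j$.
By Example \ref{ex:v}(1), $V(n)\le1+\sigma\le d$.
Hence Proposition \ref{prop:G}(4) gives
\[
b_{G_v,S_v}(n)\le(3d)^d\,n^{5d/j}.
\]
As $z\to\infty$ with $j$ fixed, $d$ has order $\sigma^2$.
So \eqref{eq:PNT} shows that $(\log n)/d^{1/4}\to\infty$.
For large $z$ we therefore have $n\ge\exp(d^{1/4})$ and $3d\le n^{1/j}$, and the assertion follows.
\end{proof}

\section{Examples}\label{section:eg}

\subsection{Two primes}
Let $m=6$ and $j=1$.
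The identity $1/2-1/3=1/6$ gives the admissible function $v(t)=\lfloor t/2\rfloor-\lfloor t/3\rfloor$.
Its values for $t=0,\dots,5$ are $0,0,1,0,1,1$, and $v(t+6)=v(t)+1$.
It satisfies the recurrence of order $5$ given by
\[
f=(x-1)^2(x+1)(x^2+x+1).
\]
By contrast, the shortest recurrence for $\lfloor t/6\rfloor$ has order $7$.
For general $m$ these two orders are $\sigma+2$ and $m+1$, and this saving is the source of Theorem \ref{thm:small}.
In the present case, $G_v$ has degree $1+12r+3r^2$.

\subsection{The primes below $100$}
Let $j=1$ and $v=v_1$, and let $m$ be the product of the $25$ primes below $100$.
Their sum is $1060$, so $\sigma=1035$ and $\rho=1038$.
With $r:=\rho$, the group $G_v$ has degree $d=1+5r^2=5387221$.
We have $m>2.3\cdot10^{36}>2(3d)^5$, and hence
\[
\theta(G_v,S_v)\le3^dm^{-r^2}<3^d\,2^{-r^2}(3d)^{-(d-1)}<d^{-d}.
\]
This is already smaller than the leading coefficient $\frac1{d!}\cdot\frac{(2d)!!}{(2d-1)!!}$ of the affine Coxeter group $\widetilde B_d$, which is the upper bound for $\mingr(d)$ given in \cite{LMTT}.

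\appendix

\section{Polynomials and sums of powers}\label{section:arith}

We prove the two arithmetic lemmas used in Section \ref{section:lower}.
The first combines the pigeonhole argument of Bloch and P\'olya \cite{BP32} with a theorem of Borwein, Erd\'elyi and K\'os \cite{BEK99}.
Their theorem states that a nonzero polynomial of degree at most $q$ with coefficients in $\{-1,0,1\}$ vanishes at $1$ to order at most $\frac{16}7\sqrt q+4$.

\begin{lem}\label{lem:PTE}
There is an absolute constant $c_0\in(0,1]$ with the following property.
For every integer $a\ge1$, there is a nonzero polynomial of degree at most $a^2$, with coefficients in $\{-1,0,1\}$, whose order of vanishing $\beta$ at $1$ satisfies
\[
\frac{c_0a}{\sqrt{\log2a}}\le\beta\le a.
\]
\end{lem}
\begin{proof}
For bounded $a$, the polynomial $x-1$ works if $c_0$ is small.
Let $a$ be large, and put $q:=\lfloor a^2/25\rfloor$ and $b:=\lfloor\sqrt{q/\log_2(q+2)}\rfloor$.
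Consider the $2^{q+1}$ polynomials of degree at most $q$ with coefficients in $\{0,1\}$.
The $k$-th Taylor coefficient of such a polynomial at $1$ is an integer between $0$ and $\binom{q+1}{k+1}$.
So the tuple of Taylor coefficients with $0\le k<b$ takes at most $(q+2)^{b^2}\le2^q$ values.
Two of the polynomials have the same tuple, and their difference has order $\beta\ge b$ at $1$.
This gives the lower bound.
By \cite{BEK99}, we also have $\beta\le\frac{16}{35}a+4\le a$.
\end{proof}

The second lemma is the classical greedy argument from Waring's problem, with the sum of the variables as the cost.

\begin{lem}\label{lem:powers}
For $k\in\Z_{>0}$ and real $N>0$, put
\[
W_k(N):=\Bigl\{t_1^k+\dots+t_q^k\ \Big|\ q\ge0,\ t_i\in\Z_{>0},\ \sum_it_i\le N\Bigr\}.
\]
Then $\#W_k(N)\ge(N/4k^2)^k$.
\end{lem}
\begin{proof}
Start with a real number $\xi\in[0,(N/2k)^k]$.
As long as the current number is $\tau^k$ with $\tau\ge2k$, subtract $\lfloor\tau\rfloor^k$ from it.
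The result is nonnegative and at most $k\tau^{k-1}\le\tau^k/2$.
Hence the process stops, and the integers $\lfloor\tau\rfloor$ that were used have sum at most
\[
\frac{\xi^{1/k}}{1-2^{-1/k}}\le2k\,\xi^{1/k}\le N.
\]
Thus the intervals $[a,a+(2k)^k)$ for $a\in W_k(N)$ cover $[0,(N/2k)^k]$.
Comparing lengths proves the lemma.
\end{proof}

\section{Diameters of finite linear groups}\label{section:diam}

For a finite group $F$, let $\diam(F)$ be the largest diameter of its connected undirected Cayley graphs.
For a nonabelian finite simple group $H$, let $\mu(H)$ be the least index of a proper subgroup.
We use the following three results.

\begin{thm}\label{thm:finite}\hfill
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{EMST26})}
For a finite group $F$, we have
\[
\diam(F)\le C\,\varepsilon\,(\log\#F)^{31+5\vartheta}\,\Delta_0.
\]
Here $\varepsilon$ is the largest exponent of $K/[K,K]$ for a normal subgroup $K$ of $F$.
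The numbers $\Delta_0$ and $\vartheta$ are the maxima of $1$ and, respectively, of $\diam(H)$ and of $\log\diam(H)/\log\mu(H)$, over the nonabelian composition factors $H$ of $F$.

\item {\rm(\cite{HS14})}
A transitive permutation group of degree $\mu\ge5$ has diameter at most $\exp\bigl(C(\log\mu)^4\log\log\mu\bigr)$.

\item {\rm(\cite[Lemma 6.2]{BTY26}, based on \cite{NP11})}
A nonabelian simple quotient $H$ of a finite subgroup of $\GL_d(\mathbb C)$ satisfies $\mu(H)\le10^{10}d^2$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:diam}
Let $F\subset\GL_d(\Q)$ be a finite group whose elements have order at most $m$.
Then $\diam(F)\le m\exp\bigl(C(\log2d)^5\bigr)$.
\end{lem}
\begin{proof}
We estimate the factors in Theorem \ref{thm:finite}(1).
The exponent of a finite abelian group is the order of one of its elements, so $\varepsilon\le m$.
Minkowski's bound $\#F\le(2d)!$ gives $\log\#F\le(2d)^2$.
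Every nonabelian composition factor $H$ is a quotient of a subgroup of $F$, and it acts faithfully and transitively on $\mu(H)$ points.
By Theorem \ref{thm:finite}(2)(3), we have $\log\Delta_0\le C(\log2d)^5$ and $\vartheta\le C(\log2d)^4$.
The lemma follows.
\end{proof}

\end{document}
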